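\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exm}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\AFK}{\mathsf{AFK}}
\newcommand{\cob}{\mathsf{Cob}}

\begin{document}
\title[Surface skein TQFTs and 2-handlebodies]{A short proof of the extension of
surface skein TQFTs to 4-dimensional 2-handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

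\begin{abstract}
Goertz showed that the surface skein TQFT of a commutative Frobenius algebra extends
over 4-dimensional handles as long as certain pairings are perfect, and that for the
equivariant Lee algebra it reaches 2-handlebodies but not 3-handlebodies. We give a
short proof of both statements. Once surfaces are colored by idempotents, a tubing
argument shows that a surface in the solid torus is determined up to a unit by its
colored boundary, so the 2-handle pairing is diagonal. The proof works for every
strongly separable algebra. It also gives a closed formula for the invariants of
2-handlebodies, which shows that they are diffeomorphism invariants.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Imposing Bar-Natan's local relations \cite{BN} on surfaces in a 3-manifold gives the
surface skein modules of Asaeda--Frohman \cite{AF} and Kaiser \cite{Kaiser}. There is one
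such theory for each commutative Frobenius algebra $A$. Goertz \cite{Goertz} organized
these modules into a TQFT $\AFK_A$ and studied over which 4-dimensional handles it
extends. Here we reprove the main result of that paper by an elementary argument.

\subsection{Extending surface skein theory over handles}
An \emph{extension to $k$-handlebodies} assigns maps of skein modules to 4-dimensional
cobordisms built from handles of index $\le k$, invariantly under handle moves of index
$\le k$. Its value on the 0-handle is a scalar $y$. An extension to $(l-1)$-handlebodies
determines a pairing $p_l$ on the skein modules of the attaching region of an $l$-handle.

The main result of \cite{Goertz} has a general part and a concrete part. The general part
is the following form of Walker's induction \cite{WalkerSum}. It is
\cite[Theorem 3.5]{Goertz} without the hypothesis that the skein modules are free.

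\begin{thmx}[Theorem \ref{thm:criterion}]\label{thmx:A}
Fix a unit $y$ and $k\le4$. If the successively defined pairings $p_1,\dots,p_k$ are
perfect, then $\AFK_A$ has a unique extension to $k$-handlebodies with 0-handle value $y$.
\end{thmx}

The concrete part, \cite[Theorems B and C]{Goertz}, says that 1-handles are always
possible, and that 2-handles but not 3-handles are possible for the equivariant Lee
algebra
\[
A_\alpha=\kk[x]/(x^2-\alpha),\qquad \kk=K[\alpha^{\pm1}],\qquad
\varepsilon(1)=0,\quad\varepsilon(x)=1,
\]
where $K$ is a field in which $2\neq0$. Call $A$ \emph{strongly separable} if its handle
element $H=m\circ\Delta(1)$ is invertible. The algebra $A_\alpha$ has rank 2, and it is
strongly separable because $H=2x$.

\begin{thmx}[Propositions \ref{prop:one}, \ref{prop:two} and \ref{prop:three}]\label{thmx:B}
Let $A$ be a commutative Frobenius algebra, free of rank $r$.
\begin{enumerate}[(i)]
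\item $\AFK_A$ extends to 1-handlebodies.
\item $\AFK_A$ extends to 2-handlebodies if and only if $A$ is strongly separable.
\item If $r\ge2$, then $\AFK_A$ does not extend to 3-handlebodies.
\end{enumerate}
The extensions in (i) and (ii) correspond bijectively to units $y$. In particular,
$\AFK_{A_\alpha}$ extends to 2-handlebodies and no further.
\end{thmx}

The necessity in (ii) corresponds to \cite[Proposition 3.30]{Goertz}. Part (iii) confirms
the expectation of \cite[Remark 3.14]{Goertz}.

\subsection{A formula for the invariant}
After an extension of scalars, a strongly separable algebra has a basis of orthogonal
idempotents $e_1,\dots,e_r$, which we call \emph{colors}. Reading off the colors that a
loop meets on a colored surface $S$ gives an element $h_S$ of the free product $G$ of $r$
copies of $\ZZ/2$.

\begin{thmx}[Section \ref{sec:kirby}]\label{thmx:C}
Let $W$ be a connected 2-handlebody, let $S\subset\partial W$ be a colored surface, and
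let $S_i$ be its part of color $e_i$. The invariant of $W$ takes on $S$ the value
\[
y^{\chi(W)}\prod_i\varepsilon(e_i)^{\chi(S_i)/2}
\]
if $h_S\colon\pi_1(\partial W)\to G$ factors through $\pi_1(W)$, in which case every
$\chi(S_i)$ is even. Otherwise the value is $0$.
\end{thmx}

This recovers the Kirby color of \cite[Theorems D and 4.33]{Goertz}. It is not needed for
Theorems \ref{thmx:A} and \ref{thmx:B}.

\subsection{Relation to earlier work}
The proof in \cite{Goertz} has three steps, and each is shortened here.

For Theorem \ref{thmx:A}, the handle maps are assembled there from copairing bimodule
maps, and cancellation is a computation with relative tensor products. We define each
handle map by one equation and check cancellation on the empty surface alone.

For 2-handles, the skein module of the solid torus is described there by decorated
Temperley--Lieb diagrams and as the trace of the Karoubi envelope of a disk category. The
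primitive idempotents of that category are then constructed, classified and paired. We
replace all of this by Lemma \ref{lem:rigid}, which treats every boundary condition at
once.

For 3-handles, the skein algebra of $S^2\times I$ is computed there from a presentation
theorem of Kaiser \cite{KaiserTunnel} and the diamond lemma. We use only that this algebra
is graded by an infinite group.

Several ingredients are known. The induction on the handle index is Walker's
\cite{WalkerNotes,WalkerSum}; compare \cite[Proposition 3.4.19]{Lurie}. The list of handle
moves is Juh\'asz's \cite{Juhasz}. It was applied to skein modules in \cite{CGHP} and
adapted to corners by Ha\"ioun \cite{Haioun}, who also shows that a full extension is
determined by its 0-handle. Coloring by idempotents goes back to Lee \cite{Lee} and
Bar-Natan--Morrison \cite{BNM}, and \cite[Remark 4.27]{Goertz} sketches the trace
computation with such colors. Tubing relations are a basic tool in
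\cite{AF,Kaiser,Russell}. That disjoint surfaces give homomorphisms to free products is
classical; see for example \cite{Lackenby}.

No result of \cite{Goertz} is used in the proofs, apart from the construction of the
functor that is to be extended. The outside inputs are elementary handle theory,
Alexander's theorem that a smooth 2-sphere in $\mathbb R^3$ bounds a ball, and faithfully
flat descent.

\subsection*{Conventions}
The ground ring $\kk$ is commutative and nonzero. Manifolds are smooth and compact. Those
of dimension 3 and 4 are oriented, while embedded surfaces need not be orientable. A
pairing $p$ on a $\kk$-module $P$ is \emph{perfect} if $P$ is finitely generated
projective and $v\mapsto p(-,v)$ is an isomorphism $P\to P^*$. If $p$ pulls back to a
perfect pairing along a surjection $Q\to P$, then the surjection is injective, and so $p$
is perfect.

\section{Frobenius algebras and surface skeins}
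\subsection{Split Frobenius algebras}
Let $A$ be a commutative Frobenius algebra, free of rank $r\ge1$ over $\kk$, with counit
$\varepsilon$ and handle element $H$. The pairing $(a,b)\mapsto\varepsilon(ab)$ is perfect.
Writing $\Delta(a)=\sum a'\otimes a''$, we have
\begin{equation}\label{eq:frob}
\sum a'a''=aH,\qquad \sum\varepsilon(a'b_1)\,\varepsilon(a''b_2)=\varepsilon(ab_1b_2).
\end{equation}
We call $A$ \emph{split} if it has a basis of orthogonal idempotents $e_1,\dots,e_r$. Then
\begin{equation}\label{eq:split}
u_i:=\varepsilon(e_i)\in\kk^\times,\qquad \Delta(e_i)=u_i^{-1}e_i\otimes e_i,\qquad
H=\sum_iu_i^{-1}e_i.
\end{equation}

\begin{lem}\label{lem:split}
If $A$ is strongly separable, then $A\otimes R$ is split for some faithfully flat
commutative $\kk$-algebra $R$. A pairing over $\kk$ that becomes perfect over $R$ is
perfect.
\end{lem}
\begin{proof}
For $A_\alpha$, take $R=\kk[\sqrt\alpha]$ and $e_\pm=\frac12(1\pm x/\sqrt\alpha)$. In
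general, $\Delta(H^{-1})$ is a separability idempotent. Hence $A\otimes A\cong A\times A'$
as $A$-algebras, with $A'$ separable and projective of rank $r-1$. Extend scalars to $A$,
then to $A'$, and so on, until the rank drops to zero.

For the second claim, finite presentation and flatness of a module descend along a
faithfully flat ring map \cite[Tag 03C4]{Stacks}. So the module $P$ is finitely generated
projective, and the bijectivity of $P\to P^*$ can be tested over $R$.
\end{proof}

\subsection{Surface skein modules}
\begin{defn}
Let $M$ be a 3-manifold and $c\subset\partial M$ a closed 1-manifold. The module
$\Sk(M,c)$ is spanned by the isotopy classes rel boundary of properly embedded surfaces
with boundary $c$ whose components are labeled by elements of $A$. The relations are:
\begin{itemize}
\item a surface is multilinear in its labels;
\item a sphere with label $a$ that bounds a ball equals the scalar $\varepsilon(a)$;
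\item (neck-cutting) if a disk meets the surface exactly in its own boundary, on a
component with label $a$, we may compress along it and label the two new disks by
$\Delta(a)$.
\end{itemize}
Labels on the same component are multiplied. We write $\Sk(M)=\Sk(M,\emptyset)$.
\end{defn}

By multilinearity, generators and relations with labels in a basis of $A$ suffice. In
particular, skein modules commute with extension of scalars.

The functor $\AFK_A$ sends a closed surface $\Sigma$ to the category whose morphisms are
the skeins $f$ in $\Sigma\times I$. It sends a 3-dimensional cobordism $M$ to the bimodule
$\Sk(M,-)$, on which such $f$ act by gluing, and diffeomorphisms act by pulling back
surfaces. Its compatibility with composition is the standard gluing property
\cite{WalkerNotes}, whose proof we recall.

\begin{lem}\label{lem:glue}
If $M=M'\cup_\Sigma M''$, then the union of surfaces identifies $\Sk(M,d)$ with
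$\bigoplus_{c\subset\Sigma}\Sk(M',d'\sqcup c)\otimes\Sk(M'',c\sqcup d'')$ modulo the
relations $sf\otimes t=s\otimes ft$. Here $d'$ and $d''$ are the parts of $d$ in $M'$ and
$M''$.
\end{lem}
\begin{proof}
The inverse cuts a surface along a transverse parallel copy of $\Sigma$ and puts each label
on one of the pieces of its component. The relations make the result independent of these
choices. It is locally constant along an isotopy: a transverse copy of $\Sigma$ stays
transverse for a short time, during which the two halves change by the trace of the moving
curve and by its inverse. Finally, each skein relation takes place in a ball, which can be
isotoped off $\Sigma$.
\end{proof}

Let $F$ be a sphere or disk transverse to a surface $S$. To \emph{cut $S$ along $F$} is to
apply neck-cutting to all circles of $S\cap F$, innermost first. For a closed surface whose
components $C$ have labels $a_C$ and even Euler characteristics, put
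\[
\eval(S)=\prod_C\varepsilon\bigl(a_CH^{1-\chi(C)/2}\bigr).
\]
Parts (ii) and (iii) of the next lemma go back to \cite[Corollary 5.3]{Kaiser}.

\begin{lem}\label{lem:eval}
\begin{enumerate}[(i)]
\item If $M$ is $B^3$ or the boundary of a 4-dimensional 1-handlebody, then $\eval$ defines
a linear map $\Sk(M)\to\kk$.
\item In $\Sk(B^3)$ and $\Sk(S^3)$ we have $S=\eval(S)\,\emptyset$. Thus both modules are
free on $\emptyset$.
\item $\Sk(B^3,c)$ is spanned by the labelings of one system of disks $D_c$ with boundary
$c$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Closed surfaces in $S^3$ are orientable, so they have even Euler characteristic. Any
closed surface in $M$ embeds in $S^3$ after it is compressed along the belt spheres of the
1-handles, and compression preserves the parity of $\chi$. So $\eval$ is defined. It
respects neck-cutting by \eqref{eq:frob}, and it clearly respects the other relations.

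(ii) Place $S$ in $\mathbb R^3$ so that the height is a Morse function with distinct
critical values. Cut along a horizontal plane between each two consecutive ones. Every
resulting component is a capped-off disk, annulus or pair of pants, hence a sphere. By
Alexander's theorem these can be removed, innermost first. So $S$ is a multiple of
$\emptyset$, and (i) identifies the coefficient.

(iii) Cut along a sphere close and parallel to the boundary. Outside it this leaves a
system of disks depending only on $c$. Inside it, apply (ii).
\end{proof}

\section{Extension over 4-dimensional handles}
\subsection{The general criterion}
The $l$-handle $B^l\times B^{4-l}$ has attaching region $\alpha_l=S^{l-1}\times B^{4-l}$
and belt region $\beta_l=B^l\times S^{3-l}$. They meet in a surface $\delta_l$, and
$\alpha_l\cup\beta_l=S^3$.

The bicategory $\cob_{2,3,3+k/4}$ of \cite[Definition 3.3]{Goertz} has closed oriented
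surfaces as objects and 3-dimensional cobordisms as 1-morphisms. Its 2-morphisms are
composites of diffeomorphisms and attachments of handles of index $\le k$, modulo handle
moves of index $\le k$. Spelled out as in \cite[Definition 1.4]{Juhasz}, these moves are:
\begin{enumerate}[label=(M\arabic*)]
\item composing or isotoping diffeomorphisms, and moving a diffeomorphism past a handle;
\item exchanging two handles with disjoint attaching regions;
\item precomposing the attaching map of an $l$-handle, $1\le l\le3$, with the involution
$\iota$ that reflects the first coordinate of both $B^l$ and $B^{4-l}$;
\item canceling an $(l-1)$-handle against an $l$-handle whose attaching sphere meets its
belt sphere transversely in one point.
\end{enumerate}
Isotopies of attaching maps and handle slides are combinations of (M1) and (M2). Up to (M1)
and (M3), every canceling pair of given indices is a copy of one standard pair inside a
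3-ball (described in \cite[Section 3.2]{Haioun}), and the canceling diffeomorphism is the
identity outside that ball.

An \emph{extension to $k$-handlebodies} is a symmetric monoidal functor $Z$ on
$\cob_{2,3,3+k/4}$, contravariant on 2-morphisms, that restricts to $\AFK_A$. Its value on
the $l$-handle is a \emph{module map}, that is, a family of linear maps
\[
m_l\colon\Sk(\beta_l,c)\to\Sk(\alpha_l,c),\qquad c\subset\delta_l,
\]
commuting with the action of skeins in $\delta_l\times I$. A handle attachment is a
horizontal composite of the handle with an identity, so it acts by
\begin{equation}\label{eq:attach}
\Sk(M'\cup\beta_l,d)\to\Sk(M'\cup\alpha_l,d),\qquad s\cup b\mapsto s\cup m_l(b).
\end{equation}
Conversely, for any module maps $m_0,\dots,m_k$, the maps \eqref{eq:attach} are well
defined by Lemma \ref{lem:glue}. They visibly respect (M1) and (M2), and they commute with
gluing and disjoint union of 3-manifolds. An extension is therefore the same as a sequence
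of module maps respecting (M3) and (M4).

By Lemma \ref{lem:eval}, an extension to 0-handlebodies is given by $m_0=y\cdot\eval$ with
$y\in\kk$. If it extends further, a canceling pair of a 0-handle and a 1-handle acts on
$\Sk(S^3)\cong\kk$ both as the identity and as a multiple of $y$. So we assume from now on
that $y$ is a unit.

For $l\ge1$ let $V_l=S^{l-1}\times B^{5-l}$. Dividing $S^{l-1}$ into hemispheres by the
sign of the last coordinate decomposes $V_l$ into a 0-handle and an $(l-1)$-handle. The
boundary of $V_l$ is the double of $\alpha_l$. An extension $Z$ to $(l-1)$-handlebodies
thus defines pairings
\[
p_l(s,t)=Z(V_l)(s\cup t),\qquad s,t\in\Sk(\alpha_l,c).
\]

\begin{thm}\label{thm:criterion}
Let $1\le l\le4$ and let $Z$ be an extension to $(l-1)$-handlebodies.
\begin{enumerate}[(i)]
\item Every extension of $Z$ to $l$-handlebodies satisfies
\begin{equation}\label{eq:key}
p_l\bigl(s,m_l(b)\bigr)=y\,\eval(s\cup b)\qquad
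\text{for all }s\in\Sk(\alpha_l,c),\ b\in\Sk(\beta_l,c).
\end{equation}
\item If $p_l$ is perfect for every $c$, then there is exactly one such extension.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $V_l^+$ be $V_l$ with an $l$-handle attached along the second copy of $\alpha_l$.
By \eqref{eq:attach}, its value on $s\cup b$ is the left side of \eqref{eq:key}. The new
handle cancels the $(l-1)$-handle and leaves a 0-handle, whose value is the right side.

(ii) By perfectness, \eqref{eq:key} has a unique solution $m_l$. We check that it defines
an extension.

\emph{It is a module map.} Let $f$ be a skein in $\delta_l\times I$, and let $\bar f$ be its
reflection in the $I$-direction. Sliding $f$ across $\delta_l$ gives
\[
p_l(s,f\,m_l(b))=p_l(\bar fs,m_l(b))=y\,\eval(\bar fs\cup b)=y\,\eval(s\cup fb)
=p_l(s,m_l(fb))
\]
for all $s$. Hence $f\,m_l(b)=m_l(fb)$.

\emph{It respects (M3).} The involution $\iota$ acts on $V_l$. For $l=1$ it exchanges the
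two 0-handles. For $l=2,3$ it rotates the 0-handle and acts on the $(l-1)$-handle as in
(M3). So $p_l$ is $\iota$-invariant, as is $\eval$. Thus $\iota m_l\iota$ also solves
\eqref{eq:key}, and it equals $m_l$.

\emph{It respects (M4).} The standard canceling pair, composed with its canceling
diffeomorphism, acts on $\Sk(B^3)=\kk\,\emptyset$ by a scalar $\lambda$. Any surface in a
3-manifold can be isotoped off a given interior ball, so every canceling pair of these
indices acts by $\lambda$. In particular, $V_l^+$ sends $\emptyset$ to $\lambda y$. By
construction it sends $\emptyset$ to $p_l(\emptyset,m_l(\emptyset))=y$. Hence $\lambda=1$.
\end{proof}

Theorem \ref{thmx:A} follows by induction on $l$.

\begin{rmk}
If $(s_j)$ and $(t_j)$ are bases with $p_l(s_i,t_j)=\delta_{ij}$, then \eqref{eq:key} reads
$m_l(b)=\sum_jm_0(s_j\cup b)\,t_j$. So our handle maps are those of
\cite[Construction 3.4]{Goertz}. Multiplying the map of each cobordism $W\colon M\to N$ by
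$v^{\chi(W,M)}$, for a unit $v$, gives an extension with 0-handle value $vy$. By
uniqueness, this is the only dependence on $y$.
\end{rmk}

\begin{prop}\label{prop:one}
For each unit $y$ there is a unique extension to 1-handlebodies. It assigns
$y^{\chi(W)}\eval$ to a 1-handlebody $W$.
\end{prop}
\begin{proof}
The region $\alpha_1$ consists of two balls, so Lemma \ref{lem:eval}(iii) gives a
surjection $A^{\otimes\pi_0(c)}\to\Sk(\alpha_1,c)$. Disks double to spheres. Hence $p_1$
pulls back to $y^2$ times a tensor power of the Frobenius pairing, and Theorem
\ref{thm:criterion} applies.

Equation \eqref{eq:key} gives $m_1(\emptyset)=y^{-1}\emptyset$. This proves the formula for
surfaces that miss the belt regions of the 1-handles. Cutting along the belt spheres shows
that such surfaces span $\Sk(\partial W)$.
\end{proof}

Since $V_2=S^1\times B^3$, it follows that
\begin{equation}\label{eq:ptwo}
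p_2(s,t)=\eval(s\cup t).
\end{equation}

\subsection{Colored surfaces in the solid torus}
Suppose that $A$ is split. A surface is \emph{colored} if each of its labels is one of the
$e_i$. Colored surfaces span the skein module. Write $S\doteq T$ if two skeins differ by a
unit factor. By \eqref{eq:split}, compressing a colored surface changes it only by a unit.
The same holds for the inverse operation, which joins two sheets \emph{of the same color}
by a tube. Moreover,
\begin{equation}\label{eq:coloredeval}
\eval(S)=\prod_iu_i^{\chi(S_i)/2}\in\kk^\times
\end{equation}
whenever the left side is defined, where $S_i$ is the part of $S$ of color $e_i$.

\begin{lem}\label{lem:rigid}
If two colored surfaces $S$ and $T$ in a ball or a solid torus have the same colored
boundary $c$, then $S\doteq T$.
\end{lem}
\begin{proof}
In a ball, the proof of Lemma \ref{lem:eval}(iii) and \eqref{eq:coloredeval} give
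$S\doteq D_c\doteq T$.

In a solid torus, choose a meridian disk $D$ transverse to both surfaces and cut both along
$D$. Now $S\cap D$ and $T\cap D$ are systems of disjoint colored arcs with the same colored
endpoints. We modify $T$ until the two systems agree.

Let $\gamma$ be an outermost arc of $S\cap D$. Its endpoints $q,q'$ are adjacent on
$\partial D$ and have the same color. Suppose they lie on different arcs of $T\cap D$. Then
add a tube to $T$ along a path in $D$ that joins these two arcs and runs parallel to the
boundary segment from $q$ to $q'$. This changes $T\cap D$ by a saddle move, which creates no
circle and joins $q$ to $q'$. In either case, after an isotopy, $\gamma$ is an arc of
$T\cap D$. Remove from $D$ a neighborhood of the half-disk cut off by $\gamma$, and repeat
in the smaller disk.

Eventually $S\cap D=T\cap D$. Splitting the solid torus open along $D$ then gives two
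colored surfaces in a ball with the same colored boundary. They agree up to a unit, and
they still do after regluing.
\end{proof}

\subsection{Strong separability and 2-handles}
\begin{prop}\label{prop:two}
If $A$ is strongly separable, then $p_2$ is perfect for every $c$, so each unit $y$ gives a
unique extension to 2-handlebodies. Otherwise there is no such extension.
\end{prop}
\begin{proof}
Let $A$ be strongly separable. The pairing \eqref{eq:ptwo} commutes with extension of
scalars, so by Lemma \ref{lem:split} we may assume that $A$ is split. For each coloring
$\kappa$ of $c$ that bounds a colored surface in $\alpha_2$, choose one such surface
$T_\kappa$. By Lemma \ref{lem:rigid}, these finitely many surfaces span $\Sk(\alpha_2,c)$.
If $\kappa\ne\kappa'$, then some component of $T_\kappa\cup T_{\kappa'}$ carries two
orthogonal idempotents, so $p_2(T_\kappa,T_{\kappa'})=0$. By \eqref{eq:coloredeval},
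$p_2(T_\kappa,T_\kappa)$ is a unit. Hence the $T_\kappa$ form a basis and $p_2$ is perfect.

Conversely, suppose that an extension exists. Let $b=B^2\times\{q,q'\}\subset\beta_2$ with
labels $1$, so that $c=\partial b$ consists of two longitudes of $\alpha_2$. Let
$s_a\subset\alpha_2$ be an annulus with boundary $c$ and label $a$. A single longitude is
nonzero in $H_1(\alpha_2;\ZZ/2)$. So in any surface $T$ bounding $c$, both longitudes lie
on one component, which has $\chi\le0$. Therefore $\eval(s_a\cup T)=\varepsilon(aHa_T)$ for
some $a_T\in A$ independent of $a$. By linearity, \eqref{eq:key} yields $a_0\in A$ with
$\varepsilon(aHa_0)=y\,\varepsilon(a)$ for all $a$. Thus $Ha_0=y$, and $H$ is invertible.
\end{proof}

\subsection{The obstruction to 3-handles}
Let $G=\langle g_1,\dots,g_r\mid g_1^2,\dots,g_r^2\rangle$. This group is infinite for
$r\ge2$. Suppose a path crosses a colored surface $S$ transversely in sheets of colors
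$e_{i_1},\dots,e_{i_n}$, in this order. Its \emph{holonomy} is
$h_S=g_{i_1}\cdots g_{i_n}\in G$. A generic homotopy that keeps the endpoints off $S$ only
inserts and deletes subwords $g_ig_i$, so it preserves the holonomy.

\begin{prop}\label{prop:three}
If $r\ge2$, then $\AFK_A$ does not extend to 3-handlebodies.
\end{prop}
\begin{proof}
Suppose it does, and put $\xi=m_3(\emptyset)\in\Sk(S^2\times I)$. By \eqref{eq:key},
$p_3(\emptyset,\xi)=y$. Let $\mathsf S_a$ be a sphere with label $a$ parallel to one
component of $\delta_3$. It bounds a ball in $\beta_3=B^3\times S^0$. Since $m_3$ is a
module map,
\[
\mathsf S_a\,\xi=\varepsilon(a)\,\xi\qquad\text{for all }a\in A.
\]
Both identities survive extension of scalars. By Proposition \ref{prop:two} and Lemma
\ref{lem:split}, we may therefore assume that $A$ is split.

All paths from one boundary sphere of $S^2\times I$ to the other are homotopic, and such a
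path can avoid the ball in which a skein relation takes place. So their holonomy defines a
$G$-grading on $\Sk(S^2\times I)$. Taking homogeneous parts gives
$\mathsf S_{e_i}\xi_g=u_i\,\xi_{g_ig}$. Thus $\xi_g=0$ implies $\xi_{g_ig}=0$ for every
$i$. As $G$ is infinite, some $\xi_g$ vanishes, and therefore all do. This contradicts
$p_3(\emptyset,\xi)=y$.
\end{proof}

This completes the proof of Theorem \ref{thmx:B}.

\section{The invariant and the Kirby color}\label{sec:kirby}
\subsection{Computation of the invariant}
\begin{proof}[Proof of Theorem \ref{thmx:C}]
For a word $w=(i_1,\dots,i_n)$, put $[w]=g_{i_1}\cdots g_{i_n}$. Let $b_w\subset\beta_2$
consist of $n$ parallel meridian disks, colored by $w$ in cyclic order. If $\partial b_w$
bounds a colored surface in $\alpha_2$, then $[w]=1$, because $[w]$ is the holonomy of a
meridian of $\alpha_2$. Conversely, if $[w]=1$, then $w$ reduces to the empty word by
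canceling adjacent equal letters. These cancellations form a planar matching in $B^2$.
Its product with $S^1$ is a system of colored annuli $T_w$ with boundary $\partial b_w$.
By the proof of Proposition \ref{prop:two}, the $T_w$ with $[w]=1$ are an orthogonal basis.

Now $T_w\cup T_w$ consists of tori, $T_w\cup b_w$ consists of spheres, and $T_v\cup b_w=0$
for $v\ne w$. If the letter $i$ occurs $n_i$ times in $w$, then \eqref{eq:key} gives
\[
m_2(b_w)=\begin{cases}y\prod_iu_i^{n_i/2}\;T_w&\text{if }[w]=1,\\
0&\text{otherwise.}\end{cases}
\]

Isotope $S$ so that it meets the belt region of each 2-handle of $W$ in some $b_w$. Then
$Z(W)(S)=0$ unless every belt circle has trivial holonomy. If they all do, each $b_w$ is
replaced by $T_w$. This lowers $\chi(S_i)$ by the even number $n_i$ and contributes the
factor $y\prod_iu_i^{n_i/2}$. Proposition \ref{prop:one} and \eqref{eq:coloredeval} now
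give the stated value.

Finally, $W$ is built from $\partial W\times I$ by attaching 2-handles along the belt
circles, followed by handles of index 3 and 4. So $\pi_1(W)$ is the quotient of
$\pi_1(\partial W)$ by the normal closure of the belt circles.
\end{proof}

Let $A$ be strongly separable, with $R$ as in Lemma \ref{lem:split}. The map $\kk\to R$ is
injective, and $Z$ commutes with extension of scalars by uniqueness. So Theorem
\ref{thmx:C} determines $Z(W)$ over $\kk$. Its formula does not mention handles, which
gives the following.

\begin{cor}
The functional $Z(W)$ depends only on the smooth manifold $W$ and not on its presentation
as a 2-handlebody.
\end{cor}

These functionals therefore cannot distinguish handle decompositions in the
Andrews--Curtis type problem discussed in \cite[Remark 3.2]{Goertz}.

\subsection{The Kirby color}
Define $\omega_n\in A^{\otimes n}$ by
\[
\varepsilon^{\otimes n}\bigl(\omega_n\cdot(a_1\otimes\dots\otimes a_n)\bigr)
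=y^{-2}Z(S^2\times B^2)(\mathsf S_{a_1}\cdots\mathsf S_{a_n}),
\]
where the argument on the right consists of $n$ parallel spheres in $S^2\times S^1$.
Theorem \ref{thmx:C} shows that, over $R$,
\begin{equation}\label{eq:kirby}
\omega_n=\sum_{g_{i_1}\cdots g_{i_n}=1}e_{i_1}\otimes\dots\otimes e_{i_n}.
\end{equation}

\begin{cor}
Let $W$ be a 2-handlebody, and let $S\subset\partial W$ be a labeled surface for which
$\eval$ is defined, transverse to the belt circles. For each belt circle, meeting $S$ in
$n$ points, place the tensor factors of $\omega_n$ at these points in cyclic order. If
$S^\omega$ denotes the result, then $Z(W)(S)=y^{\chi(W)}\eval(S^\omega)$.
\end{cor}
\begin{proof}
It suffices to treat colored surfaces over $R$. By \eqref{eq:kirby}, $S^\omega=S$ if all
belt circles have trivial holonomy, and $S^\omega=0$ otherwise. Now compare
\eqref{eq:coloredeval} with Theorem \ref{thmx:C}.
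\end{proof}

\begin{exm}
For $A_\alpha$ the colors are $e_\pm=\frac12(1\pm x/\sqrt\alpha)$, and $G$ is the infinite
dihedral group. Words of odd length are nontrivial. A word $\sigma\in\{\pm1\}^{2n}$ is
trivial exactly when $\sum_j(-1)^j\sigma_j=0$. So the skein module of the solid torus with
$2n$ longitudes has rank $\binom{2n}{n}$.

Let $z\in\{0,1\}^{2n}$ and $|z|=\sum_jz_j$. By \eqref{eq:kirby}, the coefficient of
$x^{z_1}\otimes\dots\otimes x^{z_{2n}}$ in $\omega_{2n}$ is
$4^{-n}\alpha^{-|z|/2}\sum_\sigma\prod_j\sigma_j^{z_j}$, summed over the trivial words. The
sum is $(-1)^{\sum_jjz_j}$ times the constant term of
$(t+t^{-1})^{2n-|z|}(t-t^{-1})^{|z|}$. It vanishes for odd $|z|$. For $|z|=2k$, setting
$t=e^{i\theta}$ and integrating gives the coefficient
\[
\frac{(-1)^{k+\sum_jjz_j}}{4^n\alpha^k}\cdot\frac{(2k)!\,(2n-2k)!}{k!\,(n-k)!\,n!}.
\]
This is the super Catalan formula of \cite[Theorem 4.33]{Goertz}.
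\end{exm}

\end{document}
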